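\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theor}{Theorem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\eqdef}{\stackrel{\rm def}{=}}
\newcommand{\prf}{\noindent{\bf Proof :} }
\newcommand{\qed}{\hfill\vrule height .6em width .6em depth 0pt\par\bigskip}

\begin{document}

\title{Bosonic Thermodynamic Limit\\ by Triangular Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove, without any expansion, that the Schwinger functions of a weakly
coupled Bosonic field theory with cutoffs have an infinite volume limit, for
every stable polynomial interaction and every smooth covariance of rapid decay.
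The fields in two volumes are coupled by a triangular change of variables, and
one weighted quadratic estimate shows that they are close far from the
boundaries. The proof is elementary and self-contained. For the $\phi^4$
interaction it works at every positive coupling.
\end{abstract}

\section{Introduction}

A normalized Schwinger function is a ratio of two integrals, each of which
behaves exponentially in the volume. The traditional way to control this ratio
is a cluster expansion followed by a Mayer expansion \cite{GJ}. Both are now
usually derived from a forest formula \cite{BK,AR}; see \cite{APS} for a modern
account. Abdesselam, Magnen and Rivasseau \cite{AMR} merged them into a single
``monocluster'' expansion, and deduced from it the existence of the
thermodynamic limit for a general polynomial and a general covariance of rapid
decay. The later loop vertex expansion \cite{MR} is shorter, but its
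intermediate field representation is specific to the quartic interaction. In
the generality of \cite{AMR}, the simplest proofs known to us remain cluster
expansions. They must organize the cancellation of vacuum terms, control the
factorials produced by functional derivatives, and sum over trees or clusters.

Convexity suggests another route. The second derivative of a stable polynomial
is bounded below, so the action is convex at small coupling. Convexity has long
been exploited, through the Brascamp--Lieb inequalities \cite{BL}, the
Helffer--Sj\"ostrand representation \cite{HS}, Dobrushin's criterion
\cite{Do,DS}, and couplings or variational formulas in stochastic quantization
\cite{Fu,GHR,BG}. But to obtain locality, these methods normally use the
locality of the \emph{inverse} covariance, for instance $-\Delta+m^2$. The
hypotheses of \cite{AMR} say nothing about $C^{-1}$, and the Fourier transform
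of $C$ may even vanish on an open set.

In this paper we give a convexity proof which needs only the decay of $C$. For
two actions $U,V$ and any diagonalizable operator $M$ with nonnegative
eigenvalues, an integration by parts provides a coupling of the two fields
$\phi,\psi$ such that
\[
\EE\,\langle M(\phi-\psi),\nabla U(\phi)-\nabla V(\psi)\rangle\le 0 .
\]
The choice $M=1$ bounds the moments. The choice $M=w^2(1+\ep C^{-1})$, with $w$
a slowly varying weight, compares two volumes. This is the whole proof. It has
no combinatorial part and no stochastic dynamics, and it quotes no result of
constructive theory or of optimal transport.

Several ingredients are borrowed. The triangular map is that of Knothe
\cite{Kn} and Rosenblatt \cite{Ro}. Integrating by parts along it is standard
in the study of transport inequalities \cite{Ta,CG}, and it is used coordinate
by coordinate in the analysis of Gibbs samplers \cite{ALZ,Po}. The closest
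antecedent of the displayed inequality is in the work of Bolley, Gentil and
Guillin \cite{BGG}, where the case $M=1$ appears with the Brenier map.
Conjugation by a weight goes back to Combes and Thomas \cite{CT}, and the first
half of Lemma~\ref{moments} is a classical concentration bound for log-concave
measures (compare \cite{BL}). What we have not found elsewhere is the second
choice of $M$ and the estimate it leads to.

\section{The Model}

We work under the hypotheses of \cite{AMR}. The covariance $C(x,y)$ is a
smooth, translation-invariant, positive semidefinite kernel on $\RR^d$, and for
each $r\ge1$ there is a constant $K_1(r)$ with
\begin{equation}
|C(x,y)|\le K_1(r)\,(1+|x-y|)^{-r}.
\label{decay}
\end{equation}
The associated centered Gaussian measure on smooth functions is $d\mu_C$. The
interaction $P$ is a real polynomial of even degree whose leading coefficient
is positive. Thus $P$ is bounded below, and we can fix $b\ge0$ such that
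\begin{equation}
P''(t)\ge -b\qquad\text{for all }t\in\RR .
\label{semi}
\end{equation}
A \emph{volume} is a hypercube made of unit boxes $\prod_i[k_i,k_i+1[$,
$k_i\in\ZZ$. For a volume $\La$ and $\la\ge0$, the normalized Schwinger
functions are
\begin{equation}
S_\La(x_1,\ldots,x_n)\eqdef
\frac{\int d\mu_C(\phi)\,\phi(x_1)\cdots\phi(x_n)\,
e^{-\la\int_\La P(\phi(x))dx}}
{\int d\mu_C(\phi)\,e^{-\la\int_\La P(\phi(x))dx}}\ .
\label{schw}
\end{equation}
The limit $\La\nearrow\RR^d$ means that $\La$ eventually contains each ball
$B_R\eqdef\{|x|\le R\}$.

\begin{theor}\label{main}
One can find $\la_0>0$ such that the limit
\[
\lim_{\La\nearrow\RR^d}S_\La(x_1,\ldots,x_n)
\]
exists for all $\la\in[0,\la_0]$, all $n\ge1$ and all
$x_1,\ldots,x_n\in\RR^d$. Moreover, for every $N$ there is a constant $K$,
independent of $\La$, $\La'$ and $R$, such that
\begin{equation}
|S_\La(x_1,\ldots,x_n)-S_{\La'}(x_1,\ldots,x_n)|\le K R^{-N}
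\label{cauchy}
\end{equation}
whenever $R\ge1$ and $B_R\subset\La\cap\La'$. If $P$ is even and convex, these
conclusions hold for every $\la\ge0$.
\end{theor}

The first assertion is Theorem 1 of \cite{AMR}. It follows from (\ref{cauchy})
by Cauchy's criterion. The last assertion covers $P(t)=t^4$. Our argument uses
the positivity of the measure, so unlike the expansions it gives neither a
series for the limit nor Borel summability.

\section{The coupling}

We first pass to finitely many variables. Fix $\La$, $\La'$ and the points
$x_i$, and let $Q$ be a volume containing all of them. For
$a\in\{1,\frac12,\frac13,\ldots\}$ let $X\eqdef Q\cap a\ZZ^d$, and let
$[x]\in X$ be obtained from $x\in Q$ by rounding each coordinate down to
$a\ZZ$. For real functions on $X$ we write
\[
\int_X f\eqdef a^d\sum_{x\in X}f(x),\qquad
\langle f,g\rangle\eqdef\int_X fg,\qquad
\|f\|^2\eqdef\langle f,f\rangle .
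\]
Kernels act as operators through $\int_X$, functions act by multiplication, and
gradients refer to $\langle\cdot,\cdot\rangle$. To make the covariance
invertible we replace it by
\[
C_a(x,y)\eqdef C(x,y)+a\,\delta_{x,y},\qquad x,y\in X .
\]
This kernel is positive definite and satisfies (\ref{decay}) with the constant
$K_1(r)+1$. By comparison with an integral,
\begin{equation}
\sup_{0<a\le1}\ a^d\sum_{y\in a\ZZ^d}(1+|y|)^{-d-1}<\infty .
\label{riemann}
\end{equation}
Hence there is $A>0$, independent of $a$ and $Q$, such that for all $x\in X$
\begin{equation}
C_a(x,x)\le A,\qquad \int_X|C_a(x,\cdot)|\le A .
\label{defA}
\end{equation}
The norm of an operator is at most the largest of its absolute row and column
sums (Schur's test), so $0<C_a\le A$. Consequently, if $u=C_ah$, then
\begin{equation}
\|u\|^2\le A\langle u,h\rangle,\qquad u(x)^2\le A\langle u,h\rangle .
\label{coerc}
\end{equation}
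The second bound is the Cauchy--Schwarz inequality for the form
$\langle\cdot,C_a\,\cdot\rangle$.

Let $\chi_\La$ be the characteristic function of $\La$, and let $\nu_\La$ be
the probability measure on $\RR^X$ with density proportional to $e^{-H_\La}$,
where
\[
H_\La(\phi)\eqdef\frac12\langle\phi,C_a^{-1}\phi\rangle
+\la\int_X\chi_\La P(\phi),\qquad
\nabla H_\La(\phi)=C_a^{-1}\phi+\la\chi_\La P'(\phi).
\]

\begin{lemma}\label{lattice}
As $a\to0$, $\int d\nu_\La\,\phi([x_1])\cdots\phi([x_n])$ tends to
$S_\La(x_1,\ldots,x_n)$.
\end{lemma}

\prf
Let $\phi$ have law $\mu_C$, and put $\phi_a(x)=\phi(x)+\sqrt a\,g_x$ for
$x\in X$, with independent standard normal variables $g_x$. The covariance of
$\phi_a$ is $C_a$. The integral in the statement is therefore the ratio
(\ref{schw}) with $\phi(x)$ replaced everywhere by $\phi_a([x])$.

The centered Gaussian variable $\phi_a([x])-\phi(x)$ has variance
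$a+2C(0,0)-2C([x],x)$, so it tends to $0$ in every $L^p$, $p<\infty$, uniformly
in $x$. Hence $\prod_i\phi_a([x_i])$ and $\int_\La P(\phi_a([x]))dx$ converge
in $L^2$ to their counterparts in (\ref{schw}). So does the exponential,
because $t\mapsto e^{-\la t}$ is Lipschitz on
$[{\rm vol}(\La)\min P,\infty[$. Thus the numerator and the denominator both
converge.
\qed

We now come to the main lemma.

\begin{lemma}\label{coupling}
Let $U,V$ be real polynomials on $\RR^X$, both bounded below by
$c\|\phi\|^2-c'$ for some $c>0$ and $c'\in\RR$. Let $M$ be a diagonalizable
operator with nonnegative eigenvalues. Then there are random fields
$\phi,\psi$ on a common probability space, with densities proportional to
$e^{-U}$ and $e^{-V}$ respectively, such that
\begin{equation}
\EE\,\langle M(\phi-\psi),\nabla U(\phi)-\nabla V(\psi)\rangle\le0 .
\label{mono}
\end{equation}
\end{lemma}

\prf
We use coordinates $\phi=\sum_{i=1}^q\phi_ie_i$ in a basis, not necessarily
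orthogonal, such that $Me_i=\alpha_ie_i$. Since
$\langle e_i,\nabla U\rangle=\partial_iU$, the left side of (\ref{mono}) is
\begin{equation}
\sum_{i=1}^q\alpha_i\,
\EE\big[(\phi_i-\psi_i)(\partial_iU(\phi)-\partial_iV(\psi))\big].
\label{coord}
\end{equation}
Both laws have moments of all orders, so these expectations are finite for any
coupling.

Let $F_i(\phi_1,\ldots,\phi_i)$ be the conditional distribution function of the
$i$-th coordinate given the preceding ones, for the first law. All marginal
densities are smooth and positive, so $F=(F_1,\ldots,F_q)$ is a diffeomorphism
of $\RR^q$ onto $]0,1[^q$. Its Jacobian matrix is triangular, and the diagonal
entries are the conditional densities. Their product is the joint density, so
$F$ carries the first law to the uniform law. Define $G$ in the same way for
the second law. We take $\phi$ with the first law and set
\[
\psi\eqdef T(\phi),\qquad T\eqdef G^{-1}\circ F .
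\]
Then $\psi$ has the second law. The Jacobian matrix of $T$ at $\phi$ is
triangular, with diagonal entries $\tau_i>0$. That of $T^{-1}$ at $\psi$
therefore has diagonal entries $1/\tau_i$.

If $f$ is smooth, $\partial_if\ge0$ and $\EE f(\phi)^2<\infty$, then
\[
\EE[f(\phi)\,\partial_iU(\phi)]=\EE[\partial_if(\phi)] .
\]
Indeed, on almost every line parallel to $e_i$, both $fe^{-U}$ and
$f\,\partial_iU\,e^{-U}$ are integrable. So the boundary terms of the
integration by parts vanish along suitable sequences tending to $\pm\infty$,
and monotone convergence applies to $\partial_if\,e^{-U}$. We use this identity
with $f=\phi_i$ and $f=T_i$, and its analogue for $V$ with $f=\psi_i$ and
$f=(T^{-1})_i$. The $i$-th expectation in (\ref{coord}) becomes
\[
\EE\big[2-\tau_i-\tau_i^{-1}\big]\le0 ,
\]
which proves the lemma.
\qed

Given a positive function $w$ on $X$ and $\ep>0$, we apply the lemma to
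\[
U=H_\La,\qquad V=H_{\La'},\qquad M=w^2(1+\ep C_a^{-1}).
\]
This is allowed because $w^{-1}Mw=w(1+\ep C_a^{-1})w$ is symmetric and positive
definite. With the notation
\begin{equation}
u\eqdef\phi-\psi,\qquad h\eqdef C_a^{-1}u,\qquad
J\eqdef\la\chi_\La P'(\phi)-\la\chi_{\La'}P'(\psi),
\label{uhJ}
\end{equation}
inequality (\ref{mono}) reads
\begin{equation}
\EE\int_X w^2\,(u+\ep h)(h+J)\le0 .
\label{basic}
\end{equation}

Two estimates will be proved in the next section, for $\la\le\la_0$ and
uniformly in $a$, $Q$, $\La$ and $\La'$. The first is that all moments of
$\phi(x)$ and $\psi(x)$ are bounded uniformly in $x$. The second is that, for
any integer $s>d$ and for $B_R\subset\La\cap\La'$, $R\ge1$, one can choose $w$
and $\ep$ so that
\begin{equation}
\EE\,u(x)^2\le K(1+|x|)^{2s}R^{-(s-d-1)/2}.
\label{goal}
\end{equation}
They imply (\ref{cauchy}). Indeed, replacing $\phi$ by $\psi$ one factor at a
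time and using H\"older's inequality, we get
\[
\Big|\EE\prod_{i=1}^n\phi([x_i])-\EE\prod_{i=1}^n\psi([x_i])\Big|
\le K'\sum_{i=1}^n\big(\EE\,u([x_i])^2\big)^{1/2}\le K''R^{-(s-d-1)/4},
\]
where $K''$ may depend on the $x_i$. It then suffices to take $s\ge4N+d+1$ and
to let $a\to0$ by Lemma~\ref{lattice}.

\section{The uniform estimates}

We set $K_2\eqdef2e^{A+1}$ and $K_3\eqdef K_2\sup_t|P'(t)|e^{-|t|}$, and we fix
$\la_0>0$ such that
\begin{equation}
2A\la_0\,b\le1,\qquad 2A\la_0K_3\le1 .
\label{small}
\end{equation}
Note that $\la_0$ depends only on $C$ and $P$. From now on
$0\le\la\le\la_0$. The letter $K$ denotes constants which may depend on $C$,
$P$, $\la$ and $s$, but not on $a$, $Q$, $\La$, $\La'$, $R$ or the lattice
site.

\begin{lemma}\label{moments}
For every $x\in X$, $\int d\nu_\La\,e^{|\phi(x)|}\le K_2$. The same holds for
$\La'$.
\end{lemma}

\prf
Let $m(x)\eqdef\int d\nu_\La\,\phi(x)$. For $t\in\RR$ we apply
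Lemma~\ref{coupling} with $M=1$, $U=H_\La$ and
$V(\psi)=H_\La(\psi)-t\psi(x)$. Write $u=\phi-\psi$ and $h=C_a^{-1}u$ for this
coupling. By (\ref{semi}), (\ref{coerc}) and $2A\la b\le1$,
\[
\langle u,\nabla U(\phi)-\nabla V(\psi)\rangle
\ge\langle u,h\rangle-\la b\|u\|^2+tu(x)
\ge\frac{u(x)^2}{2A}+tu(x).
\]
The left side has nonpositive expectation. Hence
$(\EE u(x))^2\le2A|t|\,|\EE u(x)|$, that is, $|\EE u(x)|\le2A|t|$. On the other
hand,
\[
-\EE u(x)=\EE\psi(x)-m(x)
=\frac{d}{dt}\log\int d\nu_\La\,e^{t(\phi(x)-m(x))}.
\]
Integrating from $t=0$ to $t=\pm1$, we obtain
\begin{equation}
\int d\nu_\La\,e^{|\phi(x)|}\le2e^{A+|m(x)|}.
\label{conc}
\end{equation}

It remains to show that $\overline m\eqdef\max_X|m|$ is at most $1$. The
identity $\int d\nu_\La\,\nabla H_\La=0$ gives
\[
m=-\la\,C_a\Big(\chi_\La\int d\nu_\La\,P'(\phi)\Big).
\]
If $\overline m\le1$, then (\ref{conc}) gives
$|\int d\nu_\La\,P'(\phi(y))|\le K_3$ for every $y$, and so
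$\overline m\le\la AK_3\le\frac12$ by (\ref{defA}) and (\ref{small}). Thus
$\overline m$ never lies in $]\frac12,1]$. For fixed $X$ and $\La$, it is a
continuous function of $\la\in[0,\la_0]$ which vanishes at $\la=0$. Therefore
$\overline m\le\frac12$ on the whole interval.
\qed

We now fix an integer $s>d$ and $R\ge1$, and we choose
\[
\eta\eqdef R^{-1/2},\qquad w(x)\eqdef(1+\eta|x|)^{-s}.
\]
The first bound in (\ref{coerc}) survives the insertion of this weight, up to
an error of order $\eta$.

\begin{lemma}\label{weight}
There is $K_4>0$, depending only on $C$ and $s$, such that for every function
$h$ on $X$, with $u=C_ah$,
\[
\int_Xw^2uh\ \ge\ \frac1A\|wu\|^2-K_4\,\eta\,\|wh\|^2 .
\]
\end{lemma}

\prf
The ratio $w(x)/w(y)$ and its inverse are both at most $(1+\eta|x-y|)^s$. Since
$\eta\le1$, the binomial formula gives
\[
\Big|\frac{w(x)}{w(y)}-1\Big|\le(1+\eta|x-y|)^s-1\le\eta\,(1+|x-y|)^s .
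\]
By (\ref{decay}), the kernel of $D\eqdef wC_aw^{-1}-C_a$ is thus bounded by
$K\eta(1+|x-y|)^{-d-1}$. Schur's test and (\ref{riemann}) yield
$\|D\|\le K\eta$. Put $f=wh$, so that $wu=C_af+Df$. Using
$\langle f,C_af\rangle\ge\|C_af\|^2/A$ and $\|C_a\|\le A$, we find
\begin{align*}
\langle f,wu\rangle-\frac1A\|wu\|^2
&\ge\langle f,Df\rangle-\frac2A\langle C_af,Df\rangle-\frac1A\|Df\|^2\\
&\ge-\Big(3\|D\|+\frac{\|D\|^2}{A}\Big)\|f\|^2 ,
\end{align*}
which is the assertion.
\qed

The term $\ep h^2$ in (\ref{basic}) is there to absorb this error. It costs a
term $\ep J^2$, which is in turn absorbed by $u^2/A$ except where the fields
are large. The following result makes this precise and completes the proof of
(\ref{cauchy}).

\begin{prop}\label{compare}
Suppose that $B_R\subset\La\cap\La'$, and let $\ep\eqdef4K_4\eta$. Then the
coupling in (\ref{basic}) satisfies (\ref{goal}) for all $x\in X$.
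\end{prop}

\prf
We expand the product in (\ref{basic}). We bound the term $uh$ by
Lemma~\ref{weight}, and we use $h(h+J)\ge\frac12(h^2-J^2)$. This gives
\begin{equation}
\frac\ep4\,\EE\|wh\|^2\le\int_Xw^2\,\EE Y,\qquad
Y\eqdef\frac\ep2J^2-uJ-\frac{u^2}{A}.
\label{energy}
\end{equation}
We claim that $w(x)\,\EE Y(x)\le K\eta^s$ at every site.

\medskip
\noindent{\bf 1st case:} $|x|>R$.

Here $w(x)\le(\eta R)^{-s}=\eta^s$. Also $\EE Y(x)\le K$, by
Lemma~\ref{moments} and $\ep\le4K_4$.

\medskip
\noindent{\bf 2nd case:} $|x|\le R$.

Now $x$ belongs to both volumes, so at this site $J=\theta u$, with
\[
\theta\eqdef\la\int_0^1P''(\psi+tu)\,dt\ \ge\ -\la b\ \ge\ -\frac1{2A}.
\]
Since $z-1\le z^s$ for all $z\ge0$,
\[
Y\le\frac{u^2}{2A}\big(A\ep\theta^2-1\big)
\le\frac{u^2}{2A}\big(A\ep\theta^2\big)^s .
\]
The quantity $u^2\theta^{2s}$ is a fixed polynomial in $\phi(x)$ and $\psi(x)$,
so its expectation is bounded by Lemma~\ref{moments} and H\"older's inequality.
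Hence $\EE Y(x)\le K\eta^s$, and the claim follows from $w\le1$.

\medskip
As $s\ge d+1$, the bound (\ref{riemann}) with mesh $a\eta$ gives
$\int_Xw\le K\eta^{-d}$. Inserting this and the claim into (\ref{energy}), we
obtain
\[
\EE\|wh\|^2\le K\eta^{s-d-1}=KR^{-(s-d-1)/2}.
\]
Finally, $u=C_ah$ and $w(y)^{-1}\le(1+|x|)^s(1+|x-y|)^s$. By the
Cauchy--Schwarz inequality, (\ref{decay}) and (\ref{riemann}),
\[
u(x)^2\le\|C_a(x,\cdot)\,w^{-1}\|^2\,\|wh\|^2\le K(1+|x|)^{2s}\|wh\|^2 .
\]
Taking expectations proves (\ref{goal}).
\qed

Only the last assertion of Theorem~\ref{main} remains. The smallness of $\la$
was used in two ways: through the condition $2A\la b\le1$, and to bound the
mean $m$ in Lemma~\ref{moments}. If $P$ is convex we can take $b=0$, and if $P$
is even then $m=0$ by symmetry. When both hold, the proof applies to every
$\la\ge0$.

\end{document}
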